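# A short proof that analytic countable dense homogeneous spaces are completely Baire

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hrušák and Zamora Avilés proved that analytic countable dense homogeneous (CDH) spaces are completely Baire, and that Borel CDH spaces are therefore completely metrizable. We give a short proof of both statements. One elementary reflection lemma takes the place of the perfect set theorem and of the theorems of Hurewicz used in earlier proofs.

*Key words and phrases:* countable dense homogeneous, analytic, Borel, completely Baire.

## 0. Introduction

All spaces in this note are separable and metrizable. A space $X$ is *countable dense homogeneous (CDH)* if each countable dense subset of $X$ can be carried onto any other by a homeomorphism of $X$. The property goes back to Cantor's work on the real line, and its general theory begins with Bennett [Be]. The classical examples are all completely metrizable. Hrušák and Zamora Avilés [HZ, Theorem 2.3 and Corollary 2.4] explained this by proving that

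*every analytic CDH space is completely Baire, and every Borel CDH space is completely metrizable.*

Their argument first removes the isolated points, then rules out countable open sets, and then uses Cantor sets to show that the space is Baire. A fourth comparison of countable dense sets gives the complete Baire property. The Borel case follows from Hurewicz's theorem that co-analytic completely Baire spaces are completely metrizable. Hrušák and van Mill [HM] extended the result to spaces with fewer than $\mathfrak c$ types of countable dense sets. The shortest proof known to us is obtained by combining [KMZ, Proposition 13 and Theorem 16] with [Md, Sections 3 and 4]. It uses the Baire property of analytic sets, the perfect set theorem, Hurewicz's characterization of completely Baire spaces by closed copies of $\mathbb Q$, and, for Borel spaces, his theorem on co-analytic spaces.

Of these four theorems we keep only the first. The new ingredient is Lemma 1.2, which follows in a few lines from the Baire Category Theorem. Applied inside the space, it shows that the meager open sets are countable. Applied to the remainder of a Borel space in its completion, it shows that the remainder is $F_\sigma$. No Cantor set or copy of $\mathbb Q$ is constructed, and no preliminary reduction to spaces without isolated points is needed.

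Several ideas are borrowed. The plan of first proving that the space is Baire and then passing to a dense Polish subspace comes from [HZ]. The diagonal choice of a dense set in Theorem 2.1 is due to Fitzpatrick and Zhou [FZ, Lemma 3.2]. Moving a countable set into a dense complete subspace appears in Medvedev's proof of [Me, Theorem 2]; see also [KMZ, Proposition 13] and van Mill's study [vM] of spaces whose countable sets can be moved off meager sets. The method of Lemma 1.2, discarding the open sets that have small image, is the customary first step toward perfect set and covering theorems for analytic sets, such as Solecki's [So]. Our point is that here this first step is enough.

## 1. Descriptive set theory

A space is *Polish* if it is completely metrizable, *analytic* if it is a continuous image of a Polish space, and *Borel* if it is a Borel subset of its completion. It is *Baire* if its only meager open subset is the empty set, and *completely Baire* if every closed subspace is Baire.

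We use the following basic facts from [Ke]. A subspace of a Polish space is Polish exactly when it is $G_\delta$. Borel subsets of Polish spaces are analytic, and so are open subsets of analytic spaces. A space with a dense Polish subspace is Baire. Beyond these we need only the Lusin–Sierpiński theorem that analytic sets have the Baire property, in the following form [Ke, 21.6 and 8.23].

**Theorem 1.1.** *An analytic subset of a Polish space $Z$ is the union of a $G_\delta$ subset of $Z$ and a meager subset of $Z$.*

Let $A$ and $B$ be subsets of a space $Z$. We say that $B$ is *sparse on* $A$ if $A$ can be covered by countably many closed subsets of $Z$, each containing only finitely many points of $B$. For analytic $A$, this property reflects to countable sets.

**Lemma 1.2.** *Let $A,B\subseteq Z$, with $A$ analytic. If every countable subset of $B$ is sparse on $A$, then $B$ is sparse on $A$.*

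*Proof.* The sets on which $B$ is sparse form a $\sigma$-ideal $\mathcal I$. Suppose that $A\notin\mathcal I$. Fix a continuous surjection $f:P\to A$, where $P$ is Polish, and a countable base of $P$. Let $W$ be the union of the basic sets $V$ with $f[V]\in\mathcal I$. Then $f[W]\in\mathcal I$, so the closed set $K=P\setminus W$ is not empty.

If a basic set $V$ meets $K$, then $f[V]\notin\mathcal I$, and hence $f[V\cap K]\notin\mathcal I$. In particular, $\overline{f[V\cap K]}$ contains infinitely many points of $B$. There are only countably many such closures, so some countable $C\subseteq B$ meets each of them in an infinite set.

Now let $F_n$, $n\in\omega$, be any closed sets covering $A$. By the Baire Category Theorem in $K$, some $f^{-1}[F_n]$ contains a non-empty set $V\cap K$ with $V$ basic. Then $F_n\supseteq\overline{f[V\cap K]}$, so $F_n\cap C$ is infinite. Thus $C$ is not sparse on $A$. ∎

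## 2. Analytic CDH spaces

Countable dense homogeneity of $X$ will be used only through the following consequence.

$(*)$ *If $C\subseteq X$ is countable and $E\subseteq X$ is dense, then $h[C]\subseteq E$ for some homeomorphism $h$ of $X$.*

To see this, take a countable dense $D\subseteq E$ and send $C\cup D$ onto $D$.

**Theorem 2.1.** *Let $X$ be an analytic CDH space. Then every countable subset of $X$ lies in a Polish subspace of $X$, and $X$ is completely Baire.*

*Proof.* We may assume that $X\neq\emptyset$. Let $\{U_n:n\in\omega\}$ be a base of non-empty open sets, and let $M$ be the union of those $U_n$ that are meager. Then $M$ is the largest meager open subset of $X$. So it is analytic, and $h[M]=M$ for every homeomorphism $h$ of $X$.

**Claim.** $M=\emptyset$.

Cover $M$ by closed nowhere dense sets $F_0\subseteq F_1\subseteq\cdots$ and pick $d_n\in U_n\setminus F_n$. The set $D=\{d_n:n\in\omega\}$ is dense and meets each $F_n$ in a finite set. Given a countable $C\subseteq X$, use $(*)$ to find $h$ with $h[C]\subseteq D$. The closed sets $h^{-1}[F_n]$ cover $M$, and each meets $C$ in a finite set. So every countable subset of $X$ is sparse on $M$. By Lemma 1.2, with $A=M$ and $B=Z=X$, the set $M$ is covered by countably many finite sets. That is, $M$ is countable.

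A point $x\in M$ cannot be isolated, since $M$ is meager. Hence $X\setminus\{x\}$ would be dense, and $(*)$ would give $h$ with $x\notin h[M]=M$. This proves the Claim.

Apply Theorem 1.1 in the completion of $X$ to write $X=G\cup N$, where $G$ is Polish and $N$ is meager in the completion. As $X$ is dense in its completion, $N$ is also meager in $X$. By the Claim, $N$ has empty interior in $X$, so $G$ is dense. By $(*)$, every countable subset of $X$ lies in a Polish subspace of the form $h^{-1}[G]$.

Finally, let $F\subseteq X$ be closed, and choose a Polish $H\subseteq X$ containing a countable dense subset of $F$. Then $F\cap H$ is closed in $H$, so it is a dense Polish subspace of $F$. Therefore $F$ is Baire. ∎

Spaces satisfying the first conclusion of Theorem 2.1 are called *countably controlled* by Medini [Md]. That conclusion lets us settle the Borel case with a second use of the same lemma.

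**Corollary 2.2.** *Every Borel CDH space $X$ is completely metrizable.*

*Proof.* Let $Z$ be the completion of $X$. Both $X$ and $A=Z\setminus X$ are analytic. By Theorem 2.1, each countable $C\subseteq X$ lies in a set $H\subseteq X$ that is $G_\delta$ in $Z$. The $F_\sigma$ set $Z\setminus H$ covers $A$ and misses $C$, so $C$ is sparse on $A$.

By Lemma 1.2, with $B=X$, there are closed sets $F_n\subseteq Z$ covering $A$ such that each $F_n\cap X$ is finite. A closed set with finitely many points removed is $F_\sigma$, so $A=\bigcup_{n\in\omega}(F_n\setminus X)$ is $F_\sigma$. Hence $X$ is $G_\delta$ in $Z$. ∎

We close with a remark on larger classes of spaces. In the proof of Theorem 2.1, Lemma 1.2 serves only to show that $M$ is countable. It would be enough to know that $M$ is countable or contains a Cantor set. Indeed, by the Baire Category Theorem, a countable dense subset of a Cantor set in $M$ is not sparse on $M$. The theorem thus holds for every CDH space that has the Baire property in its completion and whose uncountable open subsets contain Cantor sets. Under Projective Determinacy this includes all projective CDH spaces, as in [HZ].
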